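\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lw}{\mathcal{L}^2_w}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\xrightarrow{\ \mathcal{L}\ }}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

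\title{A Short Proof of the Limit Theorem for Minimal Contrast Estimation of Heavy-Tailed Moving Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Ljungdahl and Podolskij on the consistency and asymptotic normality of the minimal contrast estimator for stable moving averages. One elementary bound on martingale projections yields the central limit theorem for the empirical characteristic function, the continuity of the limiting Gaussian field and the convergence of its integrals. We use no Malliavin calculus, no covariance bounds for stable vectors and no implicit function theorem. The original statement needs two corrections: its limit lacks a factor $2$, and consistency requires that the minimizers do not escape from the open parameter set. An example shows that the original assumptions do not prevent such an escape.
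\end{abstract}

\section{Introduction}

Gaussian limits for bounded functionals of stable moving averages go back to Hsing \cite{Hsing} and to Pipiras and Taqqu \cite{PT}. Unbounded functionals were treated in \cite{Wu,PTA}, and very recently in \cite{SS}. For statistical purposes the empirical characteristic function is particularly convenient, because its expectation is explicit. Ljungdahl and Podolskij fitted it to the model by weighted least squares, first for the one-dimensional marginal \cite{LPnote,LPlfsm} and then for the joint law of $m$ consecutive observations \cite{LP}. Their main result, \cite[Theorem~2.7]{LP}, asserts that this estimator is strongly consistent and asymptotically normal.

The proof in \cite{LP}, which is the only one we know of, has four parts. Finite-dimensional convergence is taken from \cite{ALT}, where it is derived from a refined second-order Poincar\'e inequality on Poisson space. Continuity of the limiting field is obtained from several pages of covariance estimates, with separate cases for stability index below and above $1$. A discretization lemma passes from finite-dimensional laws to integrals. Finally, the implicit function theorem in Banach spaces transfers the limit to the estimator.

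Our purpose is to replace the first three parts by a single inequality, Lemma~\ref{lem:key}, and the fourth by the normal equations of least squares. The inequality controls the influence of each unit time interval of the noise on the increments of the empirical characteristic function. Its proof uses only that the exponential of a stochastic integral splits into independent factors.

The tools are not new. Summability of martingale projections is the criterion of Hannan \cite{Hannan}, see also \cite{Gordin,Heyde}; we include a proof. Martingale methods were applied to infinite-variance linear processes in \cite{Hsing,Wu}. Closest to our estimate is the work of Sang, Sang and Xu \cite{SSX}, who combine projections with characteristic functions for discrete-time linear processes. The linearization of minimum distance estimators and the separation condition \eqref{eq:sep} below are classical, see Pollard \cite{Pollard} and Millar \cite{Millar}. What we add is the increment form of the projection bound, and the observation that it suffices for the whole probabilistic part of \cite{LP}.

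We now fix the class of processes. Let $L$ be a two-sided symmetric $\beta$-stable L\'evy process with unit scale, $0<\beta<2$. Integrals with respect to $L$ over disjoint sets are independent, and
\begin{equation}\label{eq:cf}
\E\exp\Bigl(\mathrm{i}\int_\R f\dd L\Bigr)=\exp\bigl(-\|f\|_\beta^\beta\bigr)
\qquad\text{whenever}\quad \|f\|_\beta^\beta=\int_\R|f(s)|^\beta\dd s<\infty,
\end{equation}
see \cite[Chapter~3]{ST}. We study moving averages $X_t=\int_\R g(t-s)\dd L_s$ whose kernel obeys
\begin{equation}\label{eq:kernel}
|g(x)|\le C\bigl(x^\kappa\one_{[0,1)}(x)+x^{-\alpha}\one_{[1,\infty)}(x)\bigr),\qquad x\in\R.
\end{equation}
The only central limit theorem that we quote is the following textbook result.

\begin{theorem}[Billingsley \cite{Bill}, Ibragimov \cite{Ibr}]\label{thm:BI}
If $(D_t)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{t=0}^{n-1}D_t\dto\mathcal N(0,\E[D_0^2])$.
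\end{theorem}

Section~\ref{sec:main} contains the assumptions, the theorem and a comparison with the statement in \cite{LP}. The complete proof is Section~\ref{sec:proof}. The remaining sections concern a remark and two examples, on which the proof does not depend.

\section{The setting and main results}\label{sec:main}

\subsection{The model and assumptions}

The parameter $\xi=(\beta,\theta)$ ranges over an open set $\Xi=\Upsilon\times\Theta\subseteq(0,2)\times\R^d$, and we observe $X_1,\dots,X_n$, where
\[
X_t=\int_\R g_\xi(t-s)\dd L_s .
\]
Fix $m\ge1$ and put $Z_t=(X_{t+1},\dots,X_{t+m})$. By \eqref{eq:cf}, the characteristic function of $Z_0$ is
\[
\varphi_\xi(u)=\exp\Bigl(-\Bigl\|\sum_{k=1}^m u_kg_\xi(\cdot+k)\Bigr\|_\beta^\beta\Bigr).
\]
The contrast only involves $u\in\R^m_+=[0,\infty)^m$. As in the proofs of \cite{LP}, we therefore regard $\varphi_\xi$ and its derivatives $\partial^i_\xi\varphi_\xi=\partial\varphi_\xi/\partial\xi_i$ as functions on $\R^m_+$. Let $w>0$ be an integrable weight on this set, and let $\Lw$ be the Hilbert space with inner product $\langle f,h\rangle_w=\int_{\R^m_+}fhw\dd u$ and norm $\|\cdot\|_w$. The Euclidean norm is written $|\cdot|$. The following hypotheses are those of \cite{LP}.

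\begin{assA}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every kernel satisfies $0<\|g_\xi\|_\beta<\infty$.
\item For fixed $\beta$, different values of $\theta$ give different functions $\varphi_{\beta,\theta}$.
\item For fixed $u$, the map $\xi\mapsto\log\varphi_\xi(u)$ is of class $C^2$.
\item For fixed $\xi$, the functions $\partial^1_\xi\varphi_\xi,\dots,\partial^{d+1}_\xi\varphi_\xi$ are continuous and linearly independent.
\end{enumerate}
\end{assA}

\begin{assB}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Each $g_\xi$ satisfies \eqref{eq:kernel} for some $C>0$, $\kappa>-1/\beta$ and $\alpha>2/\beta$.
\item Each point of $\Xi$ has a neighbourhood on which the first and second $\xi$-derivatives of $\varphi_\xi$ are bounded in absolute value by a single function in $\Lw$.
\end{enumerate}
\end{assB}

\subsection{Estimation via minimal contrast}

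Denote the true parameter by $\xi_0=(\beta_0,\theta_0)$, and set
\[
\varphi_n(u)=\frac1n\sum_{t=0}^{n-m}\cos\langle u,Z_t\rangle,
\qquad F(\psi,\xi)=\|\psi-\varphi_\xi\|_w^2 .
\]
Let $\Xi'\subseteq\Xi$ contain $\xi_0$ in its interior. A \emph{minimal contrast estimator over $\Xi'$} is a sequence of $\Xi$-valued random vectors such that, almost surely,
\[
\xi_n\in\argmin_{\xi\in\Xi'}F(\varphi_n,\xi)\qquad\text{for all large }n.
\]
The estimator of \cite{LP} corresponds to $\Xi'=\Xi$. Its limit is expressed through the Gram matrix and the covariance kernel
\[
\Gamma=\bigl(\langle\partial^i_\xi\varphi_{\xi_0},\partial^k_\xi\varphi_{\xi_0}\rangle_w\bigr)_{i,k=1}^{d+1},
\qquad
R(u,v)=\sum_{l\in\Z}\cov\bigl(\cos\langle u,Z_0\rangle,\cos\langle v,Z_l\rangle\bigr).
\]

\begin{theorem}\label{thm:main}
Assume \textup{(A)}, \textup{(B)} and $\int_{\R^m_+}|u|^2w(u)\dd u<\infty$, and let $(\xi_n)$ be a minimal contrast estimator over $\Xi'$.
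\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely, $(\xi_n)$ has no accumulation point in $\Xi$ other than $\xi_0$. Hence $\xi_n\to\xi_0$ almost surely if and only if $(\xi_n)$ is almost surely relatively compact in $\Xi$. This holds if $\Xi'$ is compact, and more generally if
\begin{equation}\label{eq:sep}
\inf_{\xi\in\Xi'\setminus K}\|\varphi_\xi-\varphi_{\xi_0}\|_w>0\qquad\text{for some compact }K\subseteq\Xi'.
\end{equation}
Under \eqref{eq:sep}, minimizers exist for all large $n$, almost surely.

\item There is a continuous centred Gaussian field $G=(G_u)_{u\in\R^m_+}$ with covariance $R$ and paths in $\Lw$. The Hessian $\nabla^2_\xi F(\varphi_{\xi_0},\xi_0)$ equals $2\Gamma$ and is invertible. Whenever $\xi_n\to\xi_0$ in probability,
\begin{equation}\label{eq:clt}
\sqrt n(\xi_n-\xi_0)\dto\Gamma^{-1}\bigl(\langle\partial^i_\xi\varphi_{\xi_0},G\rangle_w\bigr)_{i=1,\dots,d+1},
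\end{equation}
and the limit is a centred normal vector.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In \cite[Theorem~2.7]{LP} the inverse Hessian stands in place of $\Gamma^{-1}$. Since the Hessian is $2\Gamma$, that limit has to be multiplied by $2$.

\item In \cite{LP} consistency over $\Xi$ is asserted under (A) and (B) alone, with a reference to standard arguments. In this generality it is false, by Example~\ref{ex:eight}. The condition in part~(i) is necessary as well as sufficient, so Theorem~\ref{thm:main} covers every case in which the assertion of \cite{LP} is true.

\item Under (A) and (B) alone, escape can be prevented without any knowledge of $\xi_0$. Exhaust $\Xi$ by non-empty compact sets with $K_j\subseteq\operatorname{int}K_{j+1}$. Let $j_n$ be the least $j$ with $\min_{\xi\in K_j}\|\varphi_n-\varphi_\xi\|_w\le n^{-1/8}$, or $1$ if there is none, and minimize the contrast over $K_{j_n+1}$. This estimator is strongly consistent and satisfies \eqref{eq:clt}. It is eventually a minimizer over all of $\Xi$ whenever some sequence of such minimizers converges to $\xi_0$. See Section~\ref{sec:remark}.

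\item The proof gives somewhat more than \cite{LP}. It needs neither second derivatives nor continuity of $w$, and a moment of $w$ of order $\beta_0$ suffices. Condition (B)(1) enters only through \eqref{eq:A}, which also admits non-causal kernels. The field $G$ is locally H\"older continuous of every order below $\beta_0/2$, compared with $\beta_0/4$ in \cite{LP}.
\end{enumerate}
\end{remark}

\begin{example}[Ornstein--Uhlenbeck process]\label{ex:OU}
Let $g_\xi(x)=\sigma \mathrm e^{-\lambda x}\one_{(0,\infty)}(x)$ with $\sigma,\lambda>0$ and $\beta\in(0,2)\setminus\{1\}$. Then \eqref{eq:sep} holds on the whole parameter space, see Section~\ref{sec:OU}.
\end{example}

\begin{example}[A figure of eight]\label{ex:eight}
Let $m=2$, $\Upsilon=(1,2)$ and
\[
g_\theta=\one_{[0,a)}+\one_{[1,1+b)},\qquad
(a,b)=\gamma(\theta)=\Bigl(\frac12+\frac{\sin\theta}{10},\ \frac14+\frac{\sin2\theta}{10}\Bigr).
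\]
Take either $\Theta=(-\pi,\pi)$ and $\theta_0=0$, or $\Theta=(0,2\pi)$ and $\theta_0=\pi$. Both models satisfy (A) and (B), and in both the contrast almost surely attains its minimum over $\Xi$ for large $n$. Yet at least one of them has a minimal contrast estimator over $\Xi$ that is not consistent, see Section~\ref{sec:eight}.
\end{example}

\appendix
\section{Proofs}

We write $\|\cdot\|_2$ for the norm of $\mathcal L^2(\mathbb P)$. The letter $C$ stands for finite constants that do not depend on $n$, $j$, $u$ or $v$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Sections~\ref{sec:proj} and~\ref{sec:field} we abbreviate $\beta=\beta_0$ and $g=g_{\xi_0}$.

\subsubsection{Martingale projections}\label{sec:proj}

The pieces $(L_{j-1+s}-L_{j-1})_{0\le s\le1}$, $j\in\Z$, are i.i.d. Let $\cF_j$ be generated by the pieces with index at most $j$, and let $T$ be the shift acting on functions of the pieces, so that $TX_t=X_{t+1}$. This shift is ergodic. The operators
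\[
P_jY=\E[Y\mid\cF_j]-\E[Y\mid\cF_{j-1}]
\]
are mutually orthogonal projections, and $TP_j=P_{j+1}T$. By martingale convergence and Kolmogorov's zero--one law, every centred square-integrable function $Y$ of the pieces equals $\sum_jP_jY$. Let $\cH$ be the space of such real $Y$ with
\[
\|Y\|_*:=\sum_{j\in\Z}\|P_jY\|_2<\infty,
\]
and put $S_n=\sum_{t=0}^{n-1}T^t$. The first lemma is Hannan's criterion.

\begin{lemma}\label{lem:hannan}
Let $Y,Y'\in\cH$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item We have $\sum_{l\in\Z}|\E[Y\,T^lY']|\le\|Y\|_*\|Y'\|_*$, and $Q(Y,Y')=\sum_{l\in\Z}\E[Y\,T^lY']$ is a symmetric positive semi-definite bilinear form.
\item We have $\|S_nY\|_2\le\sqrt n\,\|Y\|_*$ and $n^{-1/2}S_nY\dto\mathcal N(0,Q(Y,Y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_j=T^{-j}P_jY$ and $D=\sum_jd_j$, and define $d_j'$ and $D'$ likewise from $Y'$. These variables lie in the range of $P_0$, so their shifts by different amounts are orthogonal. From $Y=\sum_jT^jd_j$ we get $\E[Y\,T^lY']=\sum_j\E[d_jd'_{j-l}]$. Summing over $l$ proves (i), with $Q(Y,Y')=\E[DD']$.

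The bound in (ii) follows from $\|S_nT^jd_j\|_2=\sqrt n\,\|d_j\|_2$. Next,
\begin{equation}\label{eq:approx}
S_nY-S_nD=\sum_{j\in\Z}(S_nT^jd_j-S_nd_j).
\end{equation}
After cancellation, the $j$th term is a signed sum of $2\min(|j|,n)$ different shifts of $d_j$. By dominated convergence,
\[
n^{-1/2}\|S_nY-S_nD\|_2\le\sum_{j\in\Z}\|d_j\|_2\sqrt{2\min(|j|/n,1)}\longrightarrow0 .
\]
It remains to apply Theorem~\ref{thm:BI} to $D_t=T^tD$.
\end{proof}

Now set $Y_u=\cos\langle u,Z_0\rangle-\varphi_{\xi_0}(u)$. The next lemma is the only estimate in the proof that involves the kernel.

\begin{lemma}\label{lem:key}
For all $u,v\in\R^m_+$,
\[
\|Y_u-Y_v\|_*\le C\bigl(1+|v|^{\beta/2}\bigr)|u-v|^{\beta/2}.
\]
In particular, taking $v=0$, we have $\|Y_u\|_*\le C|u|^{\beta/2}$.
\end{lemma}

\begin{proof}
Write $Z_0=\int\bg\dd L$ with $\bg(s)=(g(1-s),\dots,g(m-s))$, and let $a_j=(\int_{j-1}^j|\bg|^\beta\dd s)^{1/2}$. These numbers are finite. By (B)(1) they vanish for $j>m$ and are $O(|j|^{-\alpha\beta/2})$ as $j\to-\infty$. Since $\alpha\beta>2$,
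\begin{equation}\label{eq:A}
A:=\sum_{j\in\Z}a_j<\infty .
\end{equation}
Note that $\int_\R|\bg|^\beta\dd s=\sum_ja_j^2\le A^2$. For a Borel set $B$ put $e_B(u)=\exp(\mathrm i\int_B\langle u,\bg\rangle\dd L)$. By \eqref{eq:cf},
\begin{equation}\label{eq:basic}
\|e_B(u)-e_B(v)\|_2^2=2-2\exp\Bigl(-\int_B|\langle u-v,\bg\rangle|^\beta\dd s\Bigr)\le2|u-v|^\beta\int_B|\bg|^\beta\dd s .
\end{equation}
Fix $j$, and let $I=(j-1,j]$ and $\eta(u)=e_I(u)-\E[e_I(u)]$. The factors in $e_\R=e_{(-\infty,j-1]}\,e_I\,e_{(j,\infty)}$ are independent, so
\[
P_je_\R(u)=e_{(-\infty,j-1]}(u)\,\eta(u)\,\E[e_{(j,\infty)}(u)]=\E[e_{I^c}(u)\eta(u)\mid\cF_j].
\]
The real part of this variable is $P_jY_u$. Taking real parts, conditioning and centring do not increase $\|\cdot\|_2$. Moreover, $e_{I^c}$ has modulus one and is independent of $\eta$, and $\eta(0)=0$. Three applications of \eqref{eq:basic} therefore give
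\begin{align*}
\|P_j(Y_u-Y_v)\|_2&\le\|e_{I^c}(u)\eta(u)-e_{I^c}(v)\eta(v)\|_2\\
&\le\|\eta(u)-\eta(v)\|_2+\|e_{I^c}(u)-e_{I^c}(v)\|_2\,\|\eta(v)-\eta(0)\|_2\\
&\le\bigl(\sqrt2+2A|v|^{\beta/2}\bigr)|u-v|^{\beta/2}\,a_j .
\end{align*}
Summing over $j$ completes the proof.
\end{proof}

\subsubsection{The limiting Gaussian field and integral functionals}\label{sec:field}

Since $R(u,v)=Q(Y_u,Y_v)$, Lemma~\ref{lem:hannan}(i) shows that $R$ is the covariance of a centred Gaussian field $G$. For $u,v$ in a bounded set, Lemma~\ref{lem:key} gives
\[
\E[(G_u-G_v)^2]=Q(Y_u-Y_v,Y_u-Y_v)\le\|Y_u-Y_v\|_*^2\le C|u-v|^\beta .
\]
By Gaussianity and Kolmogorov's continuity criterion, $G$ has a version that is locally H\"older continuous of every order below $\beta/2$. Its empirical counterpart is
\[
G^n_u:=\sqrt n\bigl(\varphi_n(u)-\varphi_{\xi_0}(u)\bigr)=n^{-1/2}\bigl(S_{n-m+1}Y_u-(m-1)\varphi_{\xi_0}(u)\bigr).
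\]
By the two lemmas, the second moments of $G_u$ and $G^n_u$ are at most $C(1+|u|^\beta)$. Integrating against $w$, we obtain
\begin{equation}\label{eq:bounded}
\E\|G\|_w^2<\infty\qquad\text{and}\qquad\sup_{n\ge m}\E\|G^n\|_w^2<\infty .
\end{equation}

For $h\in\Lw$ put $W_h=\int h(u)Y_uw(u)\dd u$. The inequalities of Minkowski and Cauchy--Schwarz give $\|W_h\|_*\le\int|h(u)|\,\|Y_u\|_*w(u)\dd u<\infty$, so $W_h\in\cH$. By Fubini's theorem, which is justified by Lemma~\ref{lem:hannan}(i),
\[
Q(W_h,W_h)=\iint h(u)h(v)R(u,v)w(u)w(v)\dd u\dd v=\var\langle h,G\rangle_w .
\]
The variable $\langle h,G\rangle_w$ is centred normal, as it lies in the closed linear span of the $G_u$. Since $\langle h,G^n\rangle_w=n^{-1/2}S_{n-m+1}W_h+O(n^{-1/2})$, Lemma~\ref{lem:hannan}(ii) yields
\begin{equation}\label{eq:weak}
\langle h,G^n\rangle_w\dto\langle h,G\rangle_w\qquad\text{for every }h\in\Lw .
\end{equation}

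\subsubsection{Convergence of the estimator}

By (A)(3), (B)(2) and dominated convergence, $\xi\mapsto\varphi_\xi$ is a $C^1$ map from $\Xi$ to $\Lw$. It is injective. Indeed, continuous functions that agree in $\Lw$ agree everywhere, the function $\varphi_\xi(t,0,\dots,0)=\exp(-t^\beta\|g_\xi\|_\beta^\beta)$ determines $\beta$ by (A)(1), and then (A)(2) determines $\theta$.

\medskip\noindent\emph{Part (i).}
Birkhoff's theorem gives $\varphi_n(u)\to\varphi_{\xi_0}(u)$ almost surely for each $u$. As in \cite{LP}, Fubini's theorem shows that almost surely this holds for almost every $u$, and bounded convergence gives $\|\varphi_n-\varphi_{\xi_0}\|_w\to0$. By the triangle inequality,
\begin{equation}\label{eq:triangle}
F(\varphi_n,\xi)\le F(\varphi_n,\xi_0)\quad\Longrightarrow\quad\|\varphi_\xi-\varphi_{\xi_0}\|_w\le2\|\varphi_n-\varphi_{\xi_0}\|_w .
\end{equation}
Hence $\varphi_{\xi_n}\to\varphi_{\xi_0}$ in $\Lw$ almost surely. By continuity and injectivity, $\xi_0$ is the only possible accumulation point of $(\xi_n)$ in $\Xi$. Under \eqref{eq:sep} and for large $n$, \eqref{eq:triangle} shows that every point of $\Xi'\setminus K$ has a larger contrast than $\xi_0$. The minimum over $\Xi'$ is then attained, and only in the compact set $K$.

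\medskip\noindent\emph{Part (ii).}
Let $J_\xi\colon\R^{d+1}\to\Lw$ be the derivative of $\xi\mapsto\varphi_\xi$, and write $J=J_{\xi_0}$. Its adjoint is $J_\xi^*\psi=(\langle\partial^i_\xi\varphi_\xi,\psi\rangle_w)_i$, and
\[
\nabla_\xi F(\psi,\xi)=2J_\xi^*(\varphi_\xi-\psi).
\]
Thus $\nabla^2_\xi F(\varphi_{\xi_0},\xi_0)=2J^*J=2\Gamma$, which is invertible by (A)(4).

With probability tending to one, $\xi_n$ is a minimizer lying in a fixed open ball around $\xi_0$ inside $\Xi'$. On this event $J_{\xi_n}^*(\varphi_{\xi_n}-\varphi_n)=0$. Also $\varphi_{\xi_n}-\varphi_{\xi_0}=\bar J_n(\xi_n-\xi_0)$, where $\bar J_n=\int_0^1J_{\xi_0+t(\xi_n-\xi_0)}\dd t$. Combining the two identities gives
\[
J_{\xi_n}^*\bar J_n\,\sqrt n(\xi_n-\xi_0)=J_{\xi_n}^*G^n .
\]
Both $J_{\xi_n}$ and $\bar J_n$ tend to $J$ in operator norm, in probability, and $\|G^n\|_w$ is bounded in probability by \eqref{eq:bounded}. Therefore
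\[
\sqrt n(\xi_n-\xi_0)=\Gamma^{-1}J^*G^n+o_{\mathbb P}(1).
\]
By \eqref{eq:weak} and the Cram\'er--Wold device, $J^*G^n$ converges in law to the centred normal vector $J^*G$. This proves \eqref{eq:clt}.\qed

\subsection{Proof of Remark~\ref{rem:compare}(iii)}\label{sec:remark}

By \eqref{eq:bounded}, the series $\sum_kk^{1/2}\|\varphi_{k^2}-\varphi_{\xi_0}\|_w^2$ has finite expectation, so its terms tend to zero almost surely. Since $|\varphi_n-\varphi_{k^2}|\le C/k$ for $k^2\le n<(k+1)^2$, it follows that $\|\varphi_n-\varphi_{\xi_0}\|_w=o(n^{-1/8})$ almost surely.

Let $j$ be the least index with $\xi_0\in K_j$. On the earlier compact sets $\|\varphi_\xi-\varphi_{\xi_0}\|_w$ is bounded away from zero. Hence $j_n=j$ for large $n$, and Theorem~\ref{thm:main} applies with $\Xi'=K_{j+1}$. Minimizers over $\Xi$ that converge to $\xi_0$ eventually lie in $K_{j+1}$, and from then on the two minima coincide.\qed

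\subsection{Proof of the statement in Example~\ref{ex:OU}}\label{sec:OU}

With $c=\sigma^\beta/(\beta\lambda)$ and $\rho=\mathrm e^{-\lambda}$, direct integration gives
\[
-\log\varphi_\xi(u)=c\bigl[(1-\rho^\beta)u_2^\beta+(u_1+\rho u_2)^\beta\bigr]
\]
for $m=2$, the dimension used for this model in \cite{LP}. If \eqref{eq:sep} failed for $\Xi'=\Xi$, there would be parameters $\xi^{(k)}$ leaving every compact subset of $\Xi$ such that $\varphi_{\xi^{(k)}}\to\varphi_{\xi_0}$ almost everywhere and $\rho_k\to\rho\in[0,1]$. Comparing the values at $u$ and $2u$ gives $\beta_k\to\beta_0$. The bracket then has a positive limit for $u_1>0$, so $c_k\to c\in(0,\infty)$. By continuity, the formula with $(\beta_0,c,\rho)$ represents $-\log\varphi_{\xi_0}$ on all of $\R^2_+$. Setting $u_2=0$ shows that $c=c_0$, and differentiating in $u_1$ shows that $\rho=\rho_0$, because $\beta_0\neq1$. Thus $\xi^{(k)}\to\xi_0$, a contradiction.\qed

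\subsection{Proof of the statements in Example~\ref{ex:eight}}\label{sec:eight}

\emph{The assumptions.} Here $0<b<a<1$ and $X_t=(L_t-L_{t-a})+(L_{t-1}-L_{t-1-b})$, so
\begin{equation}\label{eq:eight}
-\log\varphi_\xi(u)=a(u_1^\beta+u_2^\beta)+b(u_1+u_2)^\beta,\qquad u\in\R^2_+ .
\end{equation}
Conditions (A)(1), (A)(3) and (B)(1) are immediate. Condition (B)(2) holds because $a\ge2/5$ makes the derivatives uniformly bounded. The two functions of $u$ on the right of \eqref{eq:eight} are linearly independent for $\beta>1$. The curve $\gamma$ is injective on either interval, and $\gamma'$ never vanishes. This gives (A)(2) and $\partial_\theta\varphi_\xi\not\equiv0$. Along $u=(t,0)$ the $\beta$-derivative of \eqref{eq:eight} is $(a+b)t^\beta\log t$, whereas the $\theta$-derivative is a multiple of $t^\beta$. So (A)(4) holds as well.

\medskip\noindent\emph{Existence of minimizers.} Formula \eqref{eq:eight} defines a continuous map from the compact set $[1,2]\times[-\pi,\pi]$ to $\Lw$. On this set the contrast has a measurable minimizer $(\beta_n,\theta_n)$. We may take $|\theta_n|<\pi$, since $\gamma(\pm\pi)=\gamma(0)$. The images of the edges $\beta=1$ and $\beta=2$ have positive distance from $\varphi_{\xi_0}$, so by \eqref{eq:triangle} we have $\beta_n\in(1,2)$ for large $n$, almost surely. This gives a minimal contrast estimator for the first model. For the second, replace $\theta_n$ by $\theta_n'=\theta_n$, $\pi$ or $\theta_n+2\pi$, according as $\theta_n$ is positive, zero or negative.

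\medskip\noindent\emph{Inconsistency.} Suppose that $\theta_n\to0$ and $\theta_n'\to\pi$ in probability. Then $\mathbb P(\theta_n=0)\to1$, so the second coordinate of the limit in \eqref{eq:clt} vanishes. This coordinate is $\langle h,G\rangle_w$, where $h$ is a non-trivial linear combination of the derivatives of $\varphi_\xi$ at $\xi_0$. By (A)(4), $h\ne0$. Put
\[
f(x)=\int_{\R^2_+}h(u)\cos\langle u,x\rangle w(u)\dd u,\qquad \mu=\E[f(Z_0)].
\]
The function $f$ is the Fourier transform of a non-zero integrable function. So it is continuous, vanishes at infinity and is not identically zero.

Apply the proof of Lemma~\ref{lem:hannan} to $W_h=f(Z_0)-\mu$. We have $\E[D^2]=\var\langle h,G\rangle_w=0$. Only $d_0,d_1,d_2$ can be non-zero, and they are bounded. Hence \eqref{eq:approx} gives
\[
\Bigl|\sum_{t=1}^n\bigl(f(X_t,X_{t+1})-\mu\bigr)\Bigr|\le C\qquad\text{almost surely, for all }n.
\]
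The increment $L_{t-b}-L_{t-a}$ enters $X_t$ and no other observation. Thus $(X_1,\dots,X_{n+1})$ is the sum of a vector of i.i.d.\ stable variables and an independent vector, and it has full support in $\R^{n+1}$. By continuity, the bound holds with arbitrary real numbers in place of the $X_t$. Inserting the periodic sequence $x,y,z,x,y,z,\dots$ and letting $n\to\infty$, we find
\[
f(x,y)+f(y,z)+f(z,x)=3\mu\qquad\text{for all }x,y,z\in\R.
\]
Letting $z\to\infty$ shows that $f$ is constant, and hence zero. This is a contradiction.\qed

\end{document}
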